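\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\maA}{\mathcal A}
\newcommand{\maF}{\mathcal F}
\newcommand{\maL}{\mathcal L}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\oX}{\overline X}
\newcommand{\XGV}{X_{\mathrm{GV}}}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Weighted regularity of $N$-body bound states]{A short proof of the weighted regularity of $N$-body bound states: Polar coordinates and Caccioppoli's inequality}
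\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ammann, Mougel, and Nistor on the weighted Sobolev regularity of the $L^2$-eigenfunctions of $N$-body Schr\"odinger operators. As in their work, the potential may have Coulomb or inverse square singularities along any finite semilattice of linear subspaces, and its coefficients may be any smooth functions on the associated iterated blow-up. We show that this blow-up has an atlas whose coordinates are directions and ratios of distances. The chain rule then bounds the derivatives of the potential, and one integration by parts per derivative gives the theorem. An appendix treats higher order operators and weighted $L^p$ spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We reprove the main result of Ammann, Mougel, and Nistor \cite{AMN}. It says that each derivative of an $N$-body bound state costs at most one power of the truncated distance to the collision planes, uniformly up to infinity. Our proof starts from the definition of the blow-up. The only theorem that it quotes is the interior smoothness of solutions of $\Delta u=qu$ for smooth $q$.

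\subsection{Basic notation}
Let $X=\RR^n$. Let $\maF$ be a finite set of linear subspaces of $X$ that is closed under intersection, with $\{0\}\in\maF$ and $X\notin\maF$. Put
\[
 \Omega:=X\smallsetminus\bigcup_{Y\in\maF}Y,\qquad
 d_Y(x):=\dist(x,Y),\qquad
 \delta(x):=\min\{1,\dist(x,X\smallsetminus\Omega)\}.
\]
Derivatives are always taken on $\Omega$. Its complement is a null set, so $L^2(\Omega)=L^2(X)$.

Let $\oX$ be the spherical compactification of $X$. For $Y\in\maF$, let $\overline Y$ be the closure of $Y$ in $\oX$ and let $\Sph_Y:=\overline Y\smallsetminus Y$. Blowing up all of these sets gives a compact manifold with corners
\[
 X_\maF:=\bigl[\,\oX:\{\Sph_Y,\ \overline Y\mid Y\in\maF\}\,\bigr],
\]
which contains $\Omega$ as an open subset. We recall its definition in Subsection~\ref{ssec.def}.

\subsection{The main result and comments}
Let $\Delta=\sum_i\pa_i^2$. Solutions and coefficients may be complex valued.

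\begin{theorem}[Ammann--Mougel--Nistor]\label{thm.main}
Let $\lambda\in\CC$ and
\[
 V=\sum_{Y\in\maF}\bigl(a_Y\,d_Y^{-2}+b_Y\,d_Y^{-1}\bigr)+c,
 \qquad a_Y,\,b_Y,\,c\in\CI(X_\maF).
\]
If $u\in L^2(X)$ solves $(\Delta+V)u=\lambda u$ on $\Omega$ in the sense of distributions, then
\[
 \delta^{|\alpha|}\pa^\alpha u\in L^2(X)
\]
for every multi-index $\alpha$. Moreover, $\|\delta^{|\alpha|}\pa^\alpha u\|_{L^2}\le C_\alpha\|u\|_{L^2}$, with $C_\alpha$ independent of $u$.
\end{theorem}

The case $a_Y=0$ is \cite[Theorem~1.1]{AMN}. The proof in that paper extends the method of \cite{ACN}. It builds a Lie manifold structure on $X_\maF$, follows metrics, operators, and smoothed distance functions through the blow-ups, and applies the regularity theorem for Lie manifolds of \cite{AIN}. It also uses the theorems of \cite{AMN1,Kottke} on reordering blow-ups and on embedding them into products. We need none of these steps. The reason is that the analysis depends on $X_\maF$ only through the inequalities
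\begin{equation}\label{eq.key}
 |\pa^\alpha f|\le C_\alpha\,\delta^{-|\alpha|}\quad\text{on }\Omega
\end{equation}
for $f\in\CI(X_\maF)$, and it is enough to check these on coordinate functions.

The closest elementary result known to us is that of Fournais and S{\o}rensen \cite{FS}. For atomic and molecular Coulomb Hamiltonians, also with smooth angular coefficients, they prove the sharper statement $\delta^{|\alpha|-a}\pa^\alpha u\in L^2$ for $|\alpha|\ge1$ and $a<5/2$. They use Jastrow factors and rescaled local elliptic estimates, which they then integrate. Their theorem does not cover inverse square potentials, general $\maF$, or coefficients in $\CI(X_\maF)$.

Our tools are classical. Charts indexed by chains of subspaces are familiar from the wonderful models of De Concini and Procesi \cite{DCP} and from their versions with corners \cite{Gaiffi}. Related computations for many-body compactifications are in Vasy \cite{Vasy} and Kottke \cite{Kottke}. The integration by parts is Caccioppoli's inequality. Scale invariant bounds such as \eqref{eq.key} are a standard hypothesis for regularity in Kondratiev spaces; see, for instance, \cite{AGN}. The contribution of this note is the direct proof of \eqref{eq.key} and the short route from it to Theorem~\ref{thm.main}.

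\subsection{Contents of the paper}
Section~\ref{sec.prelim} describes the sets $\Sph_Y$ and $\overline Y$ by one family of linear subspaces and estimates the associated directions and distances. Section~\ref{sec.blowups} constructs the atlas and proves \eqref{eq.key}. Section~\ref{sec.reg} completes the proof of Theorem~\ref{thm.main}. Appendix~\ref{app}, which is not needed for that proof, recovers the variants in \cite{AMN} with other weights, higher order operators, and $L^p$ norms.

\section{Preliminaries}\label{sec.prelim}

Adding one variable lets us treat the collision planes and their spheres at infinity in the same way.

\subsection{Homogeneous coordinates}
Let $W:=\RR\times X$, with points $(t,x)$, and let $e_0:=(1,0)$. By definition, $\oX$ is the hemisphere $\{\omega\in W\mid |\omega|=1,\ t\ge0\}$, into which $X$ is embedded by $x\mapsto(1,x)/|(1,x)|$. Then
\[
 \Sph_Y=\oX\cap(\{0\}\times Y),\qquad \overline Y=\oX\cap(\RR\times Y).
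\]
The sets to be blown up are therefore the sets $\oX\cap P$, with $P$ in
\[
 \maL:=\{\,\{0\}\times Y,\ \RR\times Y\mid Y\in\maF\,\}.
\]
The family $\maL\cup\{W\}$ is closed under intersection, and each of its members either contains $e_0$ or is orthogonal to $e_0$. For $P$ in this family, let $\Pi_P$ be the orthogonal projection of $W$ onto $P^\perp$, and put
\[
 N_P:=P^\perp\cap\{t\ge0\},\qquad
 \Sigma_P:=\{\omega\in N_P\mid|\omega|=1\},\qquad
 \xi_P(x):=\Pi_P(1,x).
\]
Thus $N_P$ is all of $P^\perp$ if $e_0\in P$, and is a half-space of $P^\perp$ otherwise. The maps $\xi_P$ are affine, and
\begin{equation}\label{eq.xi}
 |\xi_{\RR\times Y}|=d_Y,\qquad |\xi_{\{0\}\times Y}|=(1+d_Y^2)^{1/2}.
\end{equation}
In particular, $|\xi_P|\ge\delta$ for all $P\in\maL$. If $P\subset Q$, then $\xi_Q=\Pi_Q\xi_P$.

\subsection{Directions and ratios of distances}
Let $\maA$ be the space of those $f\in\CI(\Omega)$ that satisfy \eqref{eq.key} for every $\alpha$, including $\alpha=0$.

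\begin{definition}
An \emph{elementary function} is a function on $\Omega$ of the form
\[
 \frac{\langle e,\xi_P\rangle}{|\xi_P|}\qquad\text{or}\qquad\frac{|\xi_Q|}{|\xi_P|},
\]
where $e\in W$ and $P,Q\in\maL$, $P\subset Q$.
\end{definition}

\begin{lemma}\label{lem.elem}
For $P\in\maL$ and $s\in\RR$, we have
\begin{equation}\label{eq.power}
 \bigl|\pa^\alpha|\xi_P|^s\bigr|\le C_{\alpha,s}\,|\xi_P|^s\,\delta^{-|\alpha|}\quad\text{on }\Omega.
\end{equation}
Every elementary function belongs to $\maA$.
\end{lemma}

\begin{proof}
Let $h$ be smooth and positively homogeneous of degree $s$ on $W\smallsetminus\{0\}$. Its derivatives of order $k$ are homogeneous of degree $s-k$. Since $\xi_P$ is affine and $|\xi_P|\ge\delta$,
\[
 |\pa^\alpha(h\circ\xi_P)|\le C|\xi_P|^{s-|\alpha|}\le C|\xi_P|^s\delta^{-|\alpha|}.
\]
The choice $h(\xi)=|\xi|^s$ gives \eqref{eq.power}. The choice $h(\xi)=\langle e,\xi\rangle/|\xi|$ treats the first kind of elementary function. For the second kind, use \eqref{eq.power} with $s=\pm1$, the Leibniz rule, and $|\xi_Q|\le|\xi_P|$.
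\end{proof}

\section{Blow-ups}\label{sec.blowups}

We now show that $X_\maF$ has an atlas all of whose coordinates are elementary functions.

\subsection{The iterated blow-up}\label{ssec.def}
Write $\RR^d_l:=[0,\infty)^l\times\RR^{d-l}$. A closed subset $Z$ of a manifold with corners $M$ is a \emph{p-submanifold} if it is locally of the form $\{z=0\}$ in charts $(z,y)$ with values in $\RR^{d'}_{l'}\times\RR^d_l$. The \emph{blow-up} $\beta:[M:Z]\to M$ leaves $M\smallsetminus Z$ unchanged. Over such a chart, it replaces $z$ with the polar coordinates $(r,\omega)$, where $r\ge0$, $\omega$ is a unit vector in $\RR^{d'}_{l'}$, and
\[
 \beta(r,\omega,y)=(r\omega,y).
\]
The map $\beta$ is proper. The \emph{lift} of a closed set $S\subset M$ is the closure of $\beta^{-1}(S\smallsetminus Z)$.

Fix any enumeration $\maL=\{P_0,P_1,\ldots,P_J\}$ such that
\begin{equation}\label{eq.order}
 P_i\subsetneq P_j\ \Longrightarrow\ i<j.
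\end{equation}
Thus $P_0=\{0\}$, which does not meet $\oX$. Start from $M_0:=\oX$ and $Q^{(0)}:=\oX\cap Q$, for $Q\in\maL$. Then let
\[
 M_{j+1}:=\bigl[M_j:P_{j+1}^{(j)}\bigr],
\]
and let $Q^{(j+1)}$ be the lift of $Q^{(j)}$. By definition, $X_\maF=M_J$. It is compact, and $\Omega$ is untouched by the construction. We will see in Proposition~\ref{prop.atlas} that each center is indeed a p-submanifold.

\begin{remark}
The definition in \cite{AMN} uses an \emph{admissible} order, in which no later center lifts to a proper subset of the current one. Every such order satisfies \eqref{eq.order}, so we do not need to know that $X_\maF$ is independent of the order. Indeed, suppose that $P_i\subsetneq P_j$ with $i>j$, and take $j$ minimal. Then no earlier subspace contains $P_j$, so some point of $\oX\cap P_j$ lies neither in $P_i$ nor in an earlier subspace. This point is untouched by the earlier blow-ups. As lifting preserves inclusions, the lift of $P_i$ is a proper subset of the lift of $P_j$ when the latter is blown up. So the order is not admissible.
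\end{remark}

\subsection{An atlas of elementary functions}
We begin with the usual charts on a sphere.

\begin{lemma}\label{lem.sphere}
Let $P\in\maL$ and $\omega_0\in\Sigma_P$. Let $R\supsetneq P$ be the smallest member of $\maL\cup\{W\}$ that contains $P$ and $\omega_0$. Then $\omega_0$ has an open neighborhood $O\subset\Sigma_P$ with a chart $(z,y):O\to N_R\times\RR^d_l$ such that:
\begin{enumerate}[\rm(i)]
\item $z=\Pi_R\,\omega$, and the components of $y$ are linear functions of $\omega$;
\item for $P\subset Q\in\maL$, the set $O\cap Q$ is $\{z\in Q\}$ if $R\subset Q$, and is empty otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an orthonormal basis adapted to $P^\perp=R^\perp\oplus(R\cap P^\perp)$. If $e_0\in P^\perp$, then $e_0$ lies in one of the two summands, and we include it in the basis. The condition $t\ge0$ is then either void or a sign condition on one component. Since $\omega_0\in R$, it has a non-zero component in the second summand. The other components form a chart near $\omega_0$, and this chart satisfies (i).

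If $R\subset Q$, then $\omega-z\in Q$, so $\omega\in Q$ if and only if $z\in Q$. If $R\not\subset Q$, then $\omega_0\notin Q$ by the choice of $R$, and we shrink $O$ so that it misses $Q$.
\end{proof}

Charts of this shape reproduce themselves under each blow-up.

\begin{proposition}\label{prop.atlas}
For $0\le j\le J$, the space $M_j$ is defined and is covered by charts $(z,y):U\to N_R\times\RR^d_l$, with $R\in\{P_{j+1},\ldots,P_J,W\}$ depending on the chart, such that:
\begin{enumerate}[\rm(i)]
\item on $U\cap\Omega$, we have $z=\xi_R/|\xi_P|$ for some $P\in\maL$ with $P\subset R$, and the components of $y$ are elementary functions;
\item for $Q\in\{P_{j+1},\ldots,P_J\}$, the set $U\cap Q^{(j)}$ is $\{z\in Q\}$ if $R\subset Q$, and is empty otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j=0$, this is Lemma~\ref{lem.sphere} with $P=\{0\}$, because $\Sigma_P=\oX$ and $\omega=\xi_P/|\xi_P|$ on $X$.

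Assume the statement for some $j<J$, and consider one of the charts. If $R\ne P_{j+1}$, then $R\not\subset P_{j+1}$ by \eqref{eq.order}, so the center $P_{j+1}^{(j)}$ misses $U$. If $R=P_{j+1}$, the center meets $U$ in $\{z\in R\}=\{z=0\}$. Hence the center is a p-submanifold, and $\beta:M_{j+1}\to M_j$ is defined. We keep the charts with $R\ne P_{j+1}$ unchanged.

Let $R=P_{j+1}$. The polar coordinates $(r,\omega,y)$ identify $\beta^{-1}(U)$ with an open subset of $[0,\infty)\times\Sigma_R\times\RR^d_l$. By (i),
\begin{equation}\label{eq.polar}
 r=\frac{|\xi_R|}{|\xi_P|},\qquad \omega=\frac{\xi_R}{|\xi_R|}\qquad\text{on }U\cap\Omega.
\end{equation}
Let $Q\in\{P_{j+2},\ldots,P_J\}$. If $R\not\subset Q$, then $Q^{(j+1)}$ misses $\beta^{-1}(U)$. If $R\subset Q$, it meets $\beta^{-1}(U)$ in the closure of $\{r>0,\ \omega\in Q\}$, which is $\{\omega\in Q\}$.

Now cover $\Sigma_R$ by the charts $(z',y')$ of Lemma~\ref{lem.sphere}. Each comes with a subspace $R'\supsetneq R$, and $R'\in\{P_{j+2},\ldots,P_J,W\}$ by \eqref{eq.order}. The resulting charts $\bigl(z',(r,y',y)\bigr)$ cover $\beta^{-1}(U)$. By \eqref{eq.polar}, we have $z'=\xi_{R'}/|\xi_R|$, and $r$ and the components of $y'$ are elementary. This proves (i). Property (ii) follows from the description of $Q^{(j+1)}$ just given and from Lemma~\ref{lem.sphere}(ii).
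\end{proof}

\begin{example}
Let $X=\RR^2$ and $\maF=\{\{0\},\{x_2=0\}\}$. Near a corner where the faces produced by the line $\{x_2=0\}$ and by its sphere at infinity meet, the proof gives the coordinates
\[
 \frac{(1+x_2^2)^{1/2}}{(1+|x|^2)^{1/2}}\qquad\text{and}\qquad\frac{|x_2|}{(1+x_2^2)^{1/2}}.
\]
\end{example}

We can now prove \eqref{eq.key}.

\begin{corollary}\label{cor.key}
If $f\in\CI(X_\maF)$, then $f|_\Omega\in\maA$.
\end{corollary}

\begin{proof}
For $j=J$, every chart of Proposition~\ref{prop.atlas} has $R=W$. So there is no $z$, and the coordinates $y_1,\ldots,y_n$ are elementary. Since $X_\maF$ is compact, it suffices to prove \eqref{eq.key} on $K\cap\Omega$, where $K$ is a compact subset of one such chart. There $f=F(y_1,\ldots,y_n)$, where $F$ and its derivatives are bounded on the image of $K$. By the chain rule, $\pa^\alpha f$ is a finite sum of terms
\[
 (\pa_{i_1}\cdots\pa_{i_k}F)(y)\;\pa^{\alpha_1}y_{i_1}\cdots\pa^{\alpha_k}y_{i_k},
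\]
with multi-indices $\alpha_1+\cdots+\alpha_k=\alpha$. By Lemma~\ref{lem.elem}, each term is bounded by $C\delta^{-|\alpha|}$.
\end{proof}

\section{Regularity of eigenfunctions}\label{sec.reg}

The analytic part of the proof is Caccioppoli's inequality with a power of $\delta$ as the cut-off function. It uses only that $\delta$ is $1$-Lipschitz and vanishes exactly outside $\Omega$, so the weight need not be smoothed. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

\begin{lemma}\label{lem.cacc}
Let $k\ge0$ be an integer and $v\in\CI(\Omega)$. If $\delta^kv$ and $\delta^{k+2}\Delta v$ belong to $L^2(\Omega)$, then
\[
 \|\delta^{k+1}\nabla v\|^2\le 2\,\|\delta^kv\|\,\|\delta^{k+2}\Delta v\|+16(k+1)^2\,\|\delta^kv\|^2.
\]
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, let
\[
 \eta(x):=\max\bigl\{0,\ \delta(x)-\varepsilon(1+|x|)\bigr\}^{k+1}.
\]
This Lipschitz function is supported in the compact subset $\{\delta\ge\varepsilon,\ |x|\le1/\varepsilon\}$ of $\Omega$. It satisfies $\eta\le\delta^{k+1}$ and, almost everywhere, $|\nabla\eta|\le2(k+1)\delta^k$. Integration by parts gives
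\begin{align*}
 \|\eta\nabla v\|^2
 &=-\operatorname{Re}\int_\Omega\eta^2\,\bar v\,\Delta v-2\operatorname{Re}\int_\Omega\eta\,\bar v\,\nabla\eta\cdot\nabla v\\
 &\le\|\delta^kv\|\,\|\delta^{k+2}\Delta v\|+\tfrac12\|\eta\nabla v\|^2+8(k+1)^2\|\delta^kv\|^2.
\end{align*}
Move the finite term $\frac12\|\eta\nabla v\|^2$ to the left. As $\varepsilon\downarrow0$, the function $\eta$ increases to $\delta^{k+1}$, and monotone convergence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Put $q:=\lambda-V$, so that $\Delta u=qu$ on $\Omega$. Since $q$ is smooth on $\Omega$, so is $u$, by local elliptic regularity \cite[Theorem~8.12]{Rudin}. Corollary~\ref{cor.key}, the estimate \eqref{eq.power} for $d_Y=|\xi_{\RR\times Y}|$, and the inequality $\delta\le\min\{1,d_Y\}$ give
\begin{equation}\label{eq.q}
 |\pa^\alpha q|\le C_\alpha\,\delta^{-2-|\alpha|}.
\end{equation}
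We argue by induction on the order of the derivative, the case of order zero being trivial. Suppose that $\|\delta^{|\gamma|}\pa^\gamma u\|\le C\|u\|$ for all $|\gamma|\le k$, and let $v:=\pa^\alpha u$ with $|\alpha|=k$. By the Leibniz rule and \eqref{eq.q},
\[
 \delta^{k+2}|\Delta v|=\delta^{k+2}|\pa^\alpha(qu)|\le C\sum_{\gamma\le\alpha}\delta^{|\gamma|}|\pa^\gamma u|.
\]
Thus $\|\delta^kv\|$ and $\|\delta^{k+2}\Delta v\|$ are both at most $C\|u\|$. Lemma~\ref{lem.cacc} gives $\|\delta^{k+1}\nabla v\|\le C\|u\|$, which completes the induction.
\end{proof}

\appendix

\section{Other weights and higher order operators}\label{app}

The regularity estimates of \cite{AMN} also appear there with other weights and for more general operators. We show here that the same atlas gives these versions. We write $f\asymp g$ if $f/g$ and $g/f$ are bounded.

\subsection{Comparison of the weights}
As in \cite{AMN}, order $\maL$ so that the subspaces $\{0\}\times Y$ come first. The space reached after blowing them up is the Georgescu--Vasy space $\XGV$. Three further weights are used in \cite{AMN}:
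\begin{itemize}
\item $\rho$, the distance to $X\smallsetminus\Omega$ in a metric on $\XGV$ that is smooth up to the boundary;
\item the smoothed distance $\widehat\rho:=\prod_{Y\in\maF}r_Y$, where $r_Y$ is a boundary defining function of the face created by blowing up the lift of $\overline Y$, pulled back to $X_\maF$;
\item $\chi:=\prod_Hx_H^{\mu_H}$, where the $x_H$ are defining functions of the boundary hyperfaces of $X_\maF$ and $\mu_H\in\RR$.
\end{itemize}
Call a positive function $w\in\CI(\Omega)$ \emph{moderate} if $|\pa^\alpha w|\le C_\alpha w\,\delta^{-|\alpha|}$ for all $\alpha$. Products and real powers of moderate functions are moderate. The functions $|\xi_P|$, $P\in\maL$, are moderate by \eqref{eq.power}.

\begin{lemma}\label{lem.weights}
The weights $\chi$ and $\widehat\rho$ are moderate. Moreover, $\widehat\rho\asymp\delta$ and $\rho\le C\delta$.
\end{lemma}

\begin{proof}
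For $\chi$ and $\widehat\rho$, we may work over a small compact neighborhood inside one of the charts of $X_\maF$ constructed in Proposition~\ref{prop.atlas}. Positive smooth functions on the chart are moderate there, by the proof of Corollary~\ref{cor.key}. Let $\{0\}=R_0\subsetneq\cdots\subsetneq R_k$ be the subspaces to which Lemma~\ref{lem.sphere} was successively applied in constructing the chart, and let $R_{k+1}:=W$. Let $R_\nu$ be the last of them that lies in $\{t=0\}$.

The boundary coordinates of the chart are the radii $r_i=|\xi_{R_i}|/|\xi_{R_{i-1}}|$, $1\le i\le k$, and possibly a $t$-component $1/|\xi_{R_i}|$. All of these are moderate. Locally, each $x_H$ is a positive smooth multiple of one of them or of $1$. Hence $\chi$ is moderate. Similarly, up to a positive smooth factor, $r_Y$ equals $r_i$ if $\RR\times Y=R_i$, and equals $1$ if $\RR\times Y$ is not in the chain. So $\widehat\rho$ is a positive smooth multiple of
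\[
 r_{\nu+1}\cdots r_k=|\xi_{R_k}|/|\xi_{R_\nu}|,
\]
and it is moderate too.

Given $Q\in\maL$, let $R_i$ be the last member of the chain that is contained in $Q$. Since $R_{i+1}\not\subset Q$, Lemma~\ref{lem.sphere}(ii) shows that $\xi_{R_i}/|\xi_{R_i}|$ stays in a compact set disjoint from $Q$. Therefore
\begin{equation}\label{eq.chain}
 |\xi_Q|\asymp|\xi_{R_i}|\ge|\xi_{R_k}|.
\end{equation}
Taking the minimum over $Q$, we get $\delta\asymp\min\{1,|\xi_{R_k}|\}$. For $Q=R_k\cap\{t=0\}$ we have $i=\nu$, so \eqref{eq.chain} and \eqref{eq.xi} give $|\xi_{R_\nu}|\asymp\max\{1,|\xi_{R_k}|\}$. It follows that $\widehat\rho\asymp\min\{1,|\xi_{R_k}|\}\asymp\delta$.

Finally, the coordinates on $\XGV$ given by Proposition~\ref{prop.atlas}, including the components of $z$, are elementary functions that involve only subspaces $P\subset\{t=0\}$. For these $|\xi_P|\ge1$, so the proof of Lemma~\ref{lem.elem} shows that the coordinates have bounded Euclidean gradients. By compactness, a smooth metric on $\XGV$ is bounded on $X$ by a multiple of the Euclidean metric. Hence $\rho\le C\dist(\,\cdot\,,X\smallsetminus\Omega)$. Since $\rho$ is also bounded, $\rho\le C\delta$.
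\end{proof}

In particular, Theorem~\ref{thm.main} remains true with $\rho$ or $\widehat\rho$ in place of $\delta$.

\subsection{Higher order operators}
Here we replace Lemma~\ref{lem.cacc} with the standard rescaling argument, which is also the one used in \cite{FS}. We quote the classical interior $L^p$ estimate, combined with the Sobolev embedding; see \cite{ADN} and \cite[Section~17.1]{Hormander}. Let $1<p<\infty$. Let $L$ be an operator of order $m$ with smooth coefficients on the unit ball $B$, whose principal symbol satisfies $|\sigma(x,\zeta)|\ge\kappa|\zeta|^m$ for some $\kappa>0$. Then every distributional solution $v\in L^p(B)$ of $Lv=0$ is smooth, and
\begin{equation}\label{eq.interior}
 |\pa^\alpha v(0)|\le C\|v\|_{L^p(B)}.
\end{equation}
The constant depends only on $n,m,p,\alpha,\kappa$ and on bounds for the coefficients and finitely many of their derivatives.

\begin{theorem}\label{thm.general}
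Let $L=\sum_{|\gamma|\le m}c_\gamma\pa^\gamma$ be uniformly elliptic on $\Omega$, with smooth coefficients satisfying $|\pa^\alpha c_\gamma|\le C_\alpha\delta^{|\gamma|-m-|\alpha|}$ for all $\alpha$. Let $w$ be moderate and $1<p<\infty$. If $wu\in L^p(\Omega)$ and $Lu=0$ on $\Omega$, then $w\,\delta^{|\alpha|}\pa^\alpha u\in L^p(\Omega)$ for all $\alpha$.
\end{theorem}

\begin{proof}
Fix $x\in\Omega$ and put $h:=\delta(x)/2$. On the ball $B(x,h)$ we have $h\le\delta\le3h$. We also have $w\asymp w(x)$ there, uniformly in $x$, since $|\nabla\log w|\le C/\delta$. The function $u(x+h\,\cdot\,)$ solves on $B$ the equation with coefficients $h^{m-|\gamma|}c_\gamma(x+h\,\cdot\,)$. These coefficients and their derivatives are bounded uniformly in $x$, and the ellipticity constant is unchanged. So \eqref{eq.interior} gives
\[
 \bigl|(w\,\delta^{|\alpha|}\pa^\alpha u)(x)\bigr|^p
 \le C\int_{|x'-x|<\delta(x)/2}|(wu)(x')|^p\,\delta(x')^{-n}\,dx'.
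\]
On the domain of integration, $|x-x'|<\delta(x')$. Integrating in $x$ and using Tonelli's theorem, we obtain $\|w\,\delta^{|\alpha|}\pa^\alpha u\|_{L^p}\le C\|wu\|_{L^p}$.
\end{proof}

\begin{remark}
Theorem~6.1(iii) of \cite{AMN} concerns $L=\sum_{j=0}^m\widehat\rho^{\,j-m}D_j-\lambda$, where $D_j$ has order at most $j$ and coefficients in $\CI(X_\maF)$. In Euclidean terms, it assumes that $D_m$ is uniformly elliptic, that $Lu=0$, and that $\chi^{-1}\widehat\rho^{\,-n/p}u\in L^p(X)$. It concludes that $\widehat\rho^{\,|\alpha|-n/p}\pa^\alpha(\chi^{-1}u)\in L^p(X)$ for all $\alpha$. By Corollary~\ref{cor.key}, Lemma~\ref{lem.weights}, and the Leibniz rule, this follows from Theorem~\ref{thm.general} with $w=\chi^{-1}\widehat\rho^{\,-n/p}$. Parts (i) and (ii) of that theorem place the operator in the Lie manifold calculus; we neither use nor reprove them.

Theorem~6.6 of \cite{AMN} replaces $\Delta$ with a constant coefficient elliptic operator $D$. For $D$ of order $m\ge2$, which the proof there also requires, it follows from \eqref{eq.q}, Lemma~\ref{lem.weights}, and Theorem~\ref{thm.general} with $L=D+V-\lambda$, $p=2$, and $w=1$.
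\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN}
S.~Agmon, A.~Douglis, and L.~Nirenberg,
\emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions.~I},
Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

\bibitem{ACN}
B.~Ammann, C.~Carvalho, and V.~Nistor,
\emph{Regularity for eigenfunctions of Schr\"odinger operators},
Lett. Math. Phys. \textbf{101} (2012), 49--84.

\bibitem{AGN}
B.~Ammann, N.~Gro{\ss}e, and V.~Nistor,
\emph{Analysis and boundary value problems on singular domains: an approach via bounded geometry},
C. R. Math. Acad. Sci. Paris \textbf{357} (2019); arXiv:1812.09898.

\bibitem{AIN}
B.~Ammann, A.~D. Ionescu, and V.~Nistor,
\emph{Sobolev spaces on Lie manifolds and regularity for polyhedral domains},
Doc. Math. \textbf{11} (2006), 161--206.

\bibitem{AMN1}
B.~Ammann, J.~Mougel, and V.~Nistor,
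\emph{A comparison of the Georgescu and Vasy spaces associated to the $N$-body problems and applications},
Ann. Henri Poincar\'e \textbf{23} (2022); arXiv:1910.10656.

\bibitem{AMN}
B.~Ammann, J.~Mougel, and V.~Nistor,
\emph{A regularity result for the bound states of $N$-body Schr\"odinger operators: blow-ups and Lie manifolds},
Lett. Math. Phys. \textbf{113} (2023), Paper No.~26. Theorem numbers refer to arXiv:2012.13902.

\bibitem{DCP}
C.~De Concini and C.~Procesi,
\emph{Wonderful models of subspace arrangements},
Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{FS}
S.~Fournais and T.~{\O}. S{\o}rensen,
\emph{Estimates on derivatives of Coulombic wave functions and their electron densities},
J. Reine Angew. Math. \textbf{775} (2021); arXiv:1803.03495.

\bibitem{Gaiffi}
G.~Gaiffi,
\emph{Models for real subspace arrangements and stratified manifolds},
Int. Math. Res. Not. (2003), no.~12, 627--656.

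\bibitem{Hormander}
L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators III},
Springer, Berlin, 1985.

\bibitem{Kottke}
C.~Kottke,
\emph{Functorial compactification of linear spaces},
Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1712.03902.

\bibitem{Rudin}
W.~Rudin,
\emph{Functional Analysis}, 2nd ed.,
McGraw-Hill, New York, 1991.

\bibitem{Vasy}
A.~Vasy,
\emph{Propagation of singularities in many-body scattering},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001); arXiv:math/9906161.

\end{thebibliography}

\end{document}
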